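\documentclass[11pt]{article}
\usepackage{fullpage,times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\operatorname*{\mathbb{E}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tv}{d_{\rm TV}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\cur}{{\rm cur}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{The limits of synergy in differential privacy:\\ A characterization of the hybrid model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

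\begin{abstract}
In the hybrid model of differential privacy, a curator holding $m$ records cooperates with $n\gg m$ local agents. Beimel, Korolova, Nissim, Sheffet, and Stemmer showed that the two together can solve tasks that neither can solve alone, and asked which tasks these are. We answer this question for all statistical tasks, up to polynomial factors in each of $m$ and $n$ separately. The overhead in the size of the curator depends on $m$ and on the length of a record, but not on $n$. A task is hard in the hybrid model exactly when a \emph{single} prior over its instances is hidden both from the agents and from the curator, and each of these conditions is a concentration inequality for one statistical query. The lower bound allows approximate privacy and unlimited interaction. The upper bound is a purely private protocol in which every agent sends one bit.

The key step shows that a private curator cannot point the agents to a discrepancy that neither side could detect on its own. This is false for a curator without privacy. As consequences, we show that testing against a fixed null hypothesis never enjoys more than polynomial synergy, extend the statistical query dimension to a characterization of hybrid learning under a fixed distribution, and show that a factor-two selection bias can erase a superpolynomial synergy.
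\end{abstract}

\section{Introduction}

Differential privacy~\cite{DMNS06} is usually deployed in one of two ways. A trusted curator can collect the records and publish the outcome of a private computation. Alternatively, in the local model~\cite{Warner65,KLNRS11}, each individual randomizes her own record. The local model requires no trust and therefore attracts more participants, but it is much weaker: for instance, it cannot efficiently learn parity functions~\cite{KLNRS11}. The \emph{hybrid model} of Avent et al.~\cite{Blender} uses both, with $m$ individuals who trust a curator and a far larger number $n$ who do not.

Beimel et al.~\cite{BKNSS} began the theory of this model. They constructed several tasks that the combination can solve although neither of its parts can, some of which require the parts to speak in a particular order. They also showed that the combination is of little use for distinguishing between two fixed distributions. They left open the problem of characterizing the tasks that benefit from the model, and singled out approximate privacy and selection bias as further directions. Other work on the model treats mean estimation~\cite{ADK20} and transfer learning~\cite{KS22}. For the local model with a bounded number of messages, a characterization follows from its equivalence with statistical queries~\cite{KLNRS11,Fel17}. We know of no counterpart for the hybrid model.

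\subsection{This work: Which tasks benefit from the hybrid model}

Consider a task in which $d$-bit records are drawn i.i.d.\ from an unknown distribution $D$, and the goal is to output a solution that is valid for $D$. Let $\pi$ be a prior over $D$. For a query $\phi$ with values in $[0,1]$, let $\Delta(\phi)$ be the distance between the expectation of $\phi$ under $D$ and its average over the prior. We call $\pi$ a \emph{$(k,N)$-barrier} if no fixed solution is valid with high probability, and every query satisfies
\[
\underbrace{\E_\pi\,\Delta(\phi)\le 1/N}_{\text{hidden from the agents}}
\qquad\text{and}\qquad
\underbrace{\E_\pi\,\bigl(\Delta(\phi)-1/k\bigr)_+\le e^{-kd}}_{\text{hidden from the curator}}.
\]
The first condition says that even small deviations are uncommon. The second says that large deviations are exponentially rare.

\begin{theorem}[Informal; see Theorem~\ref{thm:main}]\label{thm:informal}
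Fix a statistical task on $d$-bit records, a constant $\eps$, and $k\le N$.
\begin{enumerate}
\item If the task has a $(k,N)$-barrier, then every $(\eps,\delta)$-differentially private hybrid protocol for it with $\delta\ll1/(m+n)$ has $m=\Omega(k)$ or $n=\Omega(N)$, regardless of the number of rounds.
\item Otherwise, it has an $\eps$-differentially private hybrid protocol with $m=O(d^2k^5)$ and $n=\tilde O(dN^4)$.
\end{enumerate}
\end{theorem}

The point of the theorem is that the two resources are accounted for separately: $m$ does not grow with $N$. Each of the two conditions, taken alone, characterizes the corresponding model in the same sense. Hence, up to polynomial factors, \emph{a task benefits from the hybrid model exactly when it has a hard prior hidden from the curator and a hard prior hidden from the agents, but no hard prior hidden from both.} The record length $d$ can be replaced by a radius of the task, which is constant for learning under a fixed distribution.

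\paragraph{Synergy comes from taking turns.} One might expect the powers of the two sides to multiply. The curator could pick, from an enormous family, a query whose deviation is too small for it to confirm, and the agents could then confirm it. For a curator without privacy this strategy does work, even with two records (Claim~\ref{cl:public}). We prove that a private curator gains only polynomially from it. As a result, every hybrid protocol can be replaced by one of a fixed form. The referee maintains a public guess for the distribution, the agents correct its small errors, and the curator corrects its large but well-hidden errors. A correction by one side may expose a new error to the other.

\paragraph{Hypothesis testing.} Suppose that a hybrid protocol distinguishes a fixed distribution from an arbitrary family of alternatives. We show that the family splits in two: one part can be tested by a curator with $\tilde O(m^2)$ records, and the other by $\tilde O(n^2)$ non-interactive agents. There is no dependence on the domain. The negative result of~\cite{BKNSS} concerns a single alternative. See Section~\ref{sec:testing}.

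\paragraph{Learning.} For PAC learning under a fixed distribution, barriers correspond to families of concepts that are nearly orthogonal at two scales. This extends the statistical query dimension~\cite{BFJKMR94,Szo09} to the hybrid model. It shows, for example, that learning juntas does not benefit from the model. See Section~\ref{sec:learning}.

\paragraph{Selection bias.} Our characterization also holds when the curator and the agents sample from different populations. We use it to exhibit a class with a superpolynomial synergy that disappears when the probability of each example in the curator's population is changed by a factor of at most two, with all labels correct. In contrast, bounded bias can be corrected when the curator is large enough to learn on its own~\cite{KS22}. See Section~\ref{sec:bias}.

\paragraph{Techniques and earlier work.} The upper bound follows the scheme of Feldman's characterization of statistical query complexity~\cite{Fel17}, which combines the minimax theorem with multiplicative weights. Our first condition on a barrier is essentially his average discrimination. We run the scheme at two scales, and implement the curator's scale with the exponential mechanism, as in private multiplicative weights~\cite{HR10,HLM12}. The lower bound uses the product structure of transcripts, which was applied to fully interactive local protocols in~\cite{DR19,JMNR19}. It also replaces records one at a time, as was done for $k$-wise queries in~\cite{FG17} and for pan-privacy in~\cite{CU21}. The new ingredient is Lemma~\ref{lem:decouple}. It bounds the progress of an arbitrary hybrid protocol by a \emph{sum} of a curator term and an agent term, where the agents' queries do not depend on the curator's data.

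\subsection{Discussion and future work}

\paragraph{Polynomial factors.} We do not claim that our exponents are optimal. The characterization is informative when $n$ is much larger than a fixed polynomial in $m$ and $d$, and it does not decide whether a task enjoys synergy at smaller scales. Some dependence on $d$ is unavoidable in a protocol where each agent speaks once, because on huge domains fully interactive agents can be exponentially stronger than sequential ones~\cite{JMR20}.

\paragraph{Computation.} Our protocol is efficient only in its use of records. Which tasks admit computationally efficient synergy remains open.

\section{Preliminaries}

\subsection{The hybrid model}

Let $X$ be a finite domain. A protocol in the \emph{$(m,n)$-hybrid model}~\cite{BKNSS} involves a curator with input $S\in X^m$, agents with inputs $y_1,\dots,y_n\in X$, and a referee with no input. The referee exchanges messages with the other parties and then announces an output. The protocol is \emph{$(\eps,\delta)$-differentially private} if, for every party holding data and every joint strategy of the remaining parties, their view is an $(\eps,\delta)$-differentially private function of that party's input. That is, replacing one record changes the probability $p$ of any event to at most $e^\eps p+\delta$. Throughout, $0<\eps\le1$.

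The \emph{transcript} consists of all messages, any shared random string, and the output. We assume that it takes values in a countable set and that the protocol halts with probability one, and we place no bound on its length. Our lower bounds use only that the honest transcript is differentially private in each record, together with the following standard fact.

\begin{fact}\label{fact:product}
There are nonnegative functions $q_R,q_C,q_1,\dots,q_n$ such that a transcript $\tau$ has probability $q_R(\tau)\,q_C(\tau,S)\prod_{i=1}^n q_i(\tau,y_i)$.
\end{fact}

Indeed, $\tau$ occurs exactly when the private coins of every party are consistent with it, and these coins are independent. We write $\Pi(P,Q)$ for the distribution of the transcript when the curator's records are i.i.d.\ from $P$ and the agents' records are, independently, i.i.d.\ from $Q$.

\subsection{Statistical tasks and barriers}

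\begin{definition}
A \emph{task} consists of a family of \emph{instances} $I=(P_I,Q_I)$, each a pair of distributions over $X$, a finite set $Y$, and a set $\Sol(I)\subseteq Y$ for every instance. A protocol solves it with error $\beta$ if for every $I$ its output under $\Pi(P_I,Q_I)$ lies in $\Sol(I)$ with probability at least $1-\beta$. The task has \emph{radius} $\rho\ge1$ if there are distributions $U_0,V_0$ with $P_I\le e^\rho U_0$ and $Q_I\le e^\rho V_0$ pointwise for all $I$.
\end{definition}

Without selection bias, $P_I=Q_I$. Every task on $d$-bit records has radius $d$, as witnessed by the uniform distribution.

A \emph{query} is a function $\phi:X\to[0,1]$, and we identify a set with its indicator. We write $D(\phi)=\E_{x\sim D}\phi(x)$ and $\Delta(\phi;D,U)=|D(\phi)-U(\phi)|$. Since $\phi=\int_0^1\one[\phi>t]\,dt$, every query is an average of sets. A \emph{prior} is a finitely supported distribution $\pi$ over instances, and $\bar P=\E_\pi P_I$ and $\bar Q=\E_\pi Q_I$ are its means.

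\begin{definition}\label{def:barrier}
For a task of radius $\rho$, a prior $\pi$ is
\begin{itemize}
\item \emph{$\beta$-hard} if $\Pr_\pi[y\notin\Sol(I)]>\beta$ for every $y\in Y$;
\item \emph{$N$-hidden from the agents} if $\E_\pi\Delta(\phi;Q_I,\bar Q)\le1/N$ for every query $\phi$;
\item \emph{$k$-hidden from the curator} if $\E_\pi\bigl(\Delta(\phi;P_I,\bar P)-1/k\bigr)_+\le e^{-k\rho}$ for every query $\phi$.
\end{itemize}
It is a \emph{$(k,N,\beta)$-barrier} if it has all three properties.
\end{definition}

\subsection{Standard tools}

\begin{fact}[Randomized response~\cite{Warner65}]\label{fact:rr}
For a set $A$, a group of $O(\log(2/\xi)/(\theta\eps)^2)$ agents, each sending one $\eps$-differentially private bit, can estimate $Q(A)$ within $\theta$ with probability $1-\xi$.
\end{fact}

\begin{fact}[Exponential mechanism~\cite{MT07}]\label{fact:em}
Given $s$ candidates whose scores have sensitivity $1/b$, an $\eps$-differentially private algorithm returns, with probability $1-\xi$, a candidate whose score is within $\frac{2}{\eps b}\ln(s/\xi)$ of the maximum.
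\end{fact}

\begin{fact}[Multiplicative weights]\label{fact:mw}
If $D(A)-U(A)\ge g>0$ and $U'(x)\propto U(x)e^{4g\one_A(x)}$, then $\KL(D\|U')\le\KL(D\|U)-2g^2$.
\end{fact}

The last fact holds because the decrease equals $4gD(A)-\ln U(e^{4g\one_A})$, and Hoeffding's lemma bounds the logarithm by $4gU(A)+2g^2$.

\section{Decoupling the curator from the agents}\label{sec:lower}

In this section we show that a barrier defeats every hybrid protocol. We compare the real execution with a reference execution in which the records come from known distributions. We begin with the effect of a single record.

\begin{lemma}\label{lem:one}
Let $M$ be an $(\eps,\delta)$-differentially private map from $X$ to a countable set, and let $U$ be a distribution over $X$. For $\tau$ in the support of $M(U)$ let $f_\tau(x)=\Pr[M(x)=\tau]/\Pr[M(U)=\tau]$. Draw $\tau\sim M(U)$ and a uniform $t\in[0,e^\eps]$, and let $A=\{x:f_\tau(x)>t\}$. Then for every distribution $D$,
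\[
\tv(M(D),M(U))=\E_\tau\bigl(1-D(f_\tau)\bigr)_+\le 3\E_A\Delta(A;D,U)+\delta .
\]
\end{lemma}

\begin{proof}
The equality holds because $D(f_\tau)=\Pr[M(D)=\tau]/\Pr[M(U)=\tau]$. Let $\bar f_\tau=\min\{f_\tau,e^\eps\}=e^\eps\E_t\one_A$. Since $U(f_\tau)=1$ and $f_\tau\ge\bar f_\tau$,
\[
1-D(f_\tau)\le U(\bar f_\tau)-D(\bar f_\tau)+U(f_\tau-\bar f_\tau)\le e^\eps\E_t\Delta(A;D,U)+U(f_\tau-\bar f_\tau).
\]
The right side is nonnegative, so it also bounds the positive part. For a fixed $x$, let $E=\{\tau:f_\tau(x)>e^\eps\}$. Then
\[
\E_\tau\bigl[f_\tau(x)-\bar f_\tau(x)\bigr]=\Pr[M(x)\in E]-e^\eps\Pr[M(U)\in E]\le\delta,
\]
by averaging the privacy guarantee for the pair $(x,x')$ over $x'\sim U$. It remains to average over $x\sim U$ and use $e^\eps\le3$.
\end{proof}

The next lemma is the heart of the paper. It extracts two random sets from a protocol. The first may depend on $m-1$ records, but its deviation is multiplied only by $m$. The deviation of the second is multiplied by $n$, but that set depends on no records at all.

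\begin{lemma}[Decoupling]\label{lem:decouple}
Fix an $(\eps,\delta)$-differentially private protocol in the $(m,n)$-hybrid model and distributions $U,V$. There are a randomized map $\Phi_\cur$ from $X^{m-1}$ to subsets of $X$ and a distribution $\Phi_\loc$ over subsets of $X$ such that for all $P,Q$,
\[
\tv\bigl(\Pi(P,Q),\Pi(U,V)\bigr)\le 6m\cdot a_\cur(P)+3n\cdot a_\loc(Q)+(2m+n)\delta,
\]
where
\[
a_\cur(P)=\E_{S\sim P^{m-1},\,B\sim\Phi_\cur(S)}\Delta(B;P,U)
\qquad\text{and}\qquad
a_\loc(Q)=\E_{A\sim\Phi_\loc}\Delta(A;Q,V).
\]
If $m=0$ or $n=0$, the corresponding term is absent.
\end{lemma}

\begin{proof}
We first switch the curator's records while the agents sample from $V$. For $j\in[m]$ and a prefix $w\in X^{j-1}$, let $M_w(x)$ be the transcript when the curator's input consists of $w$, then $x$, then $m-j$ samples from $U$, and the agents sample from $V$. The map $M_w$ is $(\eps,\delta)$-differentially private. Define $\Phi_\cur(S)$ as follows: pick $j\in[m]$ uniformly, let $w$ be the first $j-1$ entries of $S$, and output the random set that Lemma~\ref{lem:one} associates with $M_w$ and $U$. Switching the records from $U$ to $P$ one at a time, and using the convexity of total variation distance, we get
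\begin{equation}\label{eq:cur}
\kappa:=\tv\bigl(\Pi(P,V),\Pi(U,V)\bigr)\le\sum_{j=1}^m\E_{w\sim P^{j-1}}\tv\bigl(M_w(P),M_w(U)\bigr)\le m\bigl(3a_\cur(P)+\delta\bigr).
\end{equation}

We next switch all the agents at once. Let $\mathcal T$ be the set of transcripts with $V(q_i(\tau,\cdot))>0$ for all $i$. It contains the supports of both $\Pi(P,V)$ and $\Pi(U,V)$. For $\tau\in\mathcal T$ let
\[
f_{\tau,i}(x)=\frac{q_i(\tau,x)}{V(q_i(\tau,\cdot))}
\qquad\text{and}\qquad
G(\tau)=\Bigl(1-\prod_{i=1}^nQ(f_{\tau,i})\Bigr)_+\in[0,1].
\]
By Fact~\ref{fact:product}, the probability of $\tau\in\mathcal T$ under $\Pi(P,Q)$ is $\prod_iQ(f_{\tau,i})$ times its probability under $\Pi(P,V)$. As $G$ is bounded, we can remove the curator's real data from the expectation at a cost of $\kappa$:
\begin{equation}\label{eq:loc}
\tv\bigl(\Pi(P,Q),\Pi(P,V)\bigr)=\E_{\tau\sim\Pi(P,V)}G(\tau)\le\kappa+\E_{\tau\sim\Pi(U,V)}G(\tau).
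\end{equation}
Let $M_i(x)$ be the transcript when agent $i$ holds $x$, the other agents sample from $V$, and the curator samples from $U$. Then $M_i$ is $(\eps,\delta)$-differentially private and $M_i(V)=\Pi(U,V)$. By Fact~\ref{fact:product}, the function that Lemma~\ref{lem:one} associates with $M_i$, $V$, and $\tau$ is $f_{\tau,i}$. Let $\Phi_\loc$ pick $i\in[n]$ uniformly and output the random set of that lemma. For nonnegative numbers, $(1-\prod_ia_i)_+\le\sum_i(1-a_i)_+$, and so
\[
\E_{\tau\sim\Pi(U,V)}G(\tau)\le n\bigl(3a_\loc(Q)+\delta\bigr).
\]
Combining this with \eqref{eq:cur}, \eqref{eq:loc}, and the triangle inequality proves the lemma.
\end{proof}

We now average over a prior. It is convenient to allow references other than its means.

\begin{lemma}\label{lem:hidden}
Consider a task of radius $\rho$, a prior $\pi$, and distributions $U,V$ such that every query $\phi$ satisfies
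\[
\E_\pi\bigl(\Delta(\phi;P_I,U)-1/k\bigr)_+\le e^{-k\rho}
\qquad\text{and}\qquad
\E_\pi\Delta(\phi;Q_I,V)\le1/N .
\]
Then every $(\eps,\delta)$-differentially private protocol with $m\le k/2$ satisfies
\[
\E_\pi\tv\bigl(\Pi(P_I,Q_I),\Pi(U,V)\bigr)\le\frac{12m}{k}+\frac{3n}{N}+(2m+n)\delta .
\]
The first hypothesis is not needed if $m=0$, and the second is not needed if $n=0$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:decouple}. Since $\Phi_\loc$ does not depend on $I$, we have $\E_\pi a_\loc(Q_I)\le1/N$. For the curator, $P_I^{m-1}\le e^{m\rho}U_0^{m-1}$ pointwise, so
\[
\E_\pi a_\cur(P_I)\le\frac1k+e^{m\rho}\E_{S\sim U_0^{m-1},\,B\sim\Phi_\cur(S)}\;\E_\pi\bigl(\Delta(B;P_I,U)-1/k\bigr)_+\le\frac1k+e^{-k/2}\le\frac2k .\qedhere
\]
\end{proof}

\section{A universal protocol}\label{sec:upper}

In this section we solve every task that has no barrier. Fix a task of radius $\rho$, numbers $2\le k\le N$, and $\beta,\eta\in(0,1)$ with $\eta\le1/2$. We first show that any guess $(U,V)$ for the instance either yields a solution or can be refuted by one of the two sides.

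\begin{lemma}\label{lem:minimax}
Suppose that there is no $(k,N,\beta)$-barrier. For all distributions $U,V$ there is a distribution $\sigma_{U,V}$ over triples $(y,A,B)$, with $y\in Y$ and $A,B\subseteq X$, such that every instance $I$ satisfies at least one of the following:
\begin{enumerate}
\item[(a)] $\Pr[y\in\Sol(I)]\ge1-\beta-\eta/2$;
\item[(b)] $\E\Delta(A;Q_I,V)\ge\eta/(8N)$;
\item[(c)] $\Pr[\Delta(B;P_I,U)>1/(2k)]\ge(\eta/8)\,e^{-k\rho}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define the payoff of a triple against $I$ to be
\[
\one[y\in\Sol(I)]+2N\cdot\Delta(A;Q_I,V)+2e^{k\rho}\bigl(\Delta(B;P_I,U)-1/(2k)\bigr)_+ .
\]
We claim that against every prior $\pi$ some triple has expected payoff at least $1-\beta$. The three terms are nonnegative, so one large term suffices. If $\pi$ is not $\beta$-hard, the first term can be made at least $1-\beta$. For the other two cases, the triangle inequality and Jensen's inequality give
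\begin{align*}
\E_\pi\Delta(\phi;Q_I,\bar Q)&\le2\E_\pi\Delta(\phi;Q_I,V),\\
\E_\pi\bigl(\Delta(\phi;P_I,\bar P)-1/k\bigr)_+&\le2\E_\pi\bigl(\Delta(\phi;P_I,U)-1/(2k)\bigr)_+ .
\end{align*}
The right sides are convex in $\phi$, so they are maximized by sets. Hence, if $\pi$ is not hidden from the agents or not hidden from the curator, then the second or the third term can be made larger than $1$. This proves the claim.

There are finitely many triples. By the minimax theorem, for any finite collection of instances some distribution over triples has expected payoff at least $1-\beta$ against each of them. By compactness of the simplex, a single distribution $\sigma_{U,V}$ achieves this against all instances. If $I$ violated (a), (b), and (c), its expected payoff would be less than $(1-\beta-\eta/2)+\eta/4+\eta/4=1-\beta$.
\end{proof}

The next two lemmas show how the agents exploit (b) and how the curator exploits (c). Each procedure returns a set or the symbol $\bot$.

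\begin{lemma}[The agents' search]\label{lem:agents}
Let $\Phi$ be a distribution over sets, $V$ a distribution over $X$, and $\gamma,\xi\in(0,1/2]$. There is a non-interactive $\eps$-differentially private protocol with $O\bigl((\gamma\eps)^{-2}\log^3\frac1{\gamma\xi}\bigr)$ agents such that, for every $Q$, the following hold with probability $1-\xi$. If it returns a set $A$, then $Q(A)-V(A)\ge\gamma/16$. If $\E_{A\sim\Phi}\Delta(A;Q,V)\ge\gamma$, then it returns a set.
\end{lemma}

\begin{proof}
Let $J=\lceil\log_2(2/\gamma)\rceil$, so that $\gamma/4<2^{-J}\le\gamma/2$. For each $j\in[J]$, draw $s_j=\lceil4J\ln(2/\xi)/(\gamma2^j)\rceil$ sets from $\Phi$, and estimate the probability of each under $Q$ within $2^{-j}/4$, using new agents for each set. By Fact~\ref{fact:rr}, all estimates are accurate with probability $1-\xi/2$ using $\sum_js_j\cdot O(4^j\eps^{-2}\log\frac1{\gamma\xi})$ agents, which is within the stated bound. If the estimate for some set $A$ at scale $j$ differs from $V(A)$ by at least $2^{-j}/2$, return $A$ or its complement, whichever appears more likely under $Q$ than under $V$. Otherwise, return $\bot$.

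When the estimates are accurate, a returned set has a true excess of at least $2^{-j}/4\ge\gamma/16$. Next, every $\Delta\in[0,1]$ satisfies $\Delta\le\gamma/2+\sum_{j=1}^J2^{1-j}\one[\Delta\ge2^{-j}]$. Thus $\E\Delta\ge\gamma$ implies that $\Pr[\Delta\ge2^{-j}]\ge\gamma2^j/(4J)$ for some $j$. With probability $1-\xi/2$ such a set is drawn at scale $j$, and then the protocol returns a set.
\end{proof}

\begin{lemma}[The curator's search]\label{lem:curator}
Given a list of $s$ sets, a distribution $U$, and $\theta,\xi\in(0,1/2]$, there is an $\eps$-differentially private algorithm using $b=O(\theta^{-2}\eps^{-1}\log(s/\xi))$ records such that, for every $P$, the following hold with probability $1-\xi$. If it returns a set $B$, then $B$ or its complement is on the list and $P(B)-U(B)\ge\theta/4$. If some listed set has $\Delta(B;P,U)>\theta$, then it returns a set.
\end{lemma}

\begin{proof}
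Run the exponential mechanism on the listed sets, their complements, and $\bot$. The score of $B$ is its empirical frequency minus $U(B)$, and the score of $\bot$ is $\theta/2$. By Hoeffding's inequality and Fact~\ref{fact:em}, with probability $1-\xi$ all frequencies are accurate within $\theta/8$ and the selected score is within $\theta/8$ of the maximum. A selected set then has score at least $3\theta/8$, and hence excess at least $\theta/4$. If some set has excess above $\theta$, then the selected score exceeds $3\theta/4$, so $\bot$ is not selected.
\end{proof}

\begin{lemma}\label{lem:protocol}
If there is no $(k,N,\beta)$-barrier, then the task can be solved with error $\beta+\eta$ by an $\eps$-differentially private hybrid protocol with
\[
m=O\Bigl(\frac{\rho k^4\,(k\rho+\log(1/\eta))}{\eps}\Bigr)
\qquad\text{and}\qquad
n=\tilde O\Bigl(\frac{\rho N^4}{\eta^4\eps^2}\Bigr),
\]
where $\tilde O$ hides factors polylogarithmic in $\rho N/\eta$. Every agent sends at most one bit, and the curator sends $O(\rho k^2)$ messages.
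\end{lemma}

\begin{proof}
Set $\gamma=\eta/(8N)$, $T_\cur=\lfloor32\rho k^2\rfloor+1$, and $T=\lfloor128\rho/\gamma^2\rfloor+T_\cur$. Set $\xi=\eta/(8T_\cur)$ and $s=\lceil(8/\eta)e^{k\rho}\ln(1/\xi)\rceil$. The curator divides its records into $T_\cur$ batches, and the agents are divided into $T$ groups. The referee starts from $(U,V)=(U_0,V_0)$ and repeats the following steps.
\begin{enumerate}
\item With a new group of agents, run Lemma~\ref{lem:agents} on the distribution of $A$ under $\sigma_{U,V}$, with parameter $\gamma$ and failure probability $\eta/(4T)$. If it returns a set, update $V$ on this set as in Fact~\ref{fact:mw} with $g=\gamma/16$, and start a new iteration.
\item Draw $s$ independent sets $B$ from $\sigma_{U,V}$. The curator runs Lemma~\ref{lem:curator} on them with a new batch, $\theta=1/(2k)$, and failure probability $\xi$. If it returns a set, update $U$ on this set as in Fact~\ref{fact:mw} with $g=1/(8k)$, and start a new iteration.
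\item Draw a new $y$ from $\sigma_{U,V}$, output it, and halt.
\end{enumerate}
If the groups or the batches run out, the referee outputs an arbitrary solution.

Each record is used in a single $\eps$-differentially private computation. The protocol is therefore $\eps$-differentially private, whatever requests the referee sends. Since $\log(s/\xi)=O(k\rho+\log(1/\eta))$ and $k\le N$, the bounds on $m$ and $n$ follow from Lemmas~\ref{lem:agents} and~\ref{lem:curator}.

Fix an instance $I$. Call an execution \emph{good} if every search meets its guarantee and, in every execution of Step~2 at which (c) holds, the list contains a set with $\Delta(B;P_I,U)>1/(2k)$. Every search uses new records and new coins. By a union bound, the execution is good except with probability $T\cdot\eta/(4T)+2T_\cur\xi=\eta/2$.

Initially $\KL(P_I\|U_0)$ and $\KL(Q_I\|V_0)$ are at most $\rho$. By Fact~\ref{fact:mw}, a good execution updates $U$ at most $32\rho k^2$ times and $V$ at most $128\rho/\gamma^2$ times. It therefore reaches Step~3 without running out of batches or groups. In its last iteration both searches returned $\bot$, so (b) and (c) fail for the final pair $(U,V)$. Hence (a) holds, and the output is valid with probability at least $1-\beta-\eta/2$.
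\end{proof}

The following theorem collects the results of the last two sections.

\begin{theorem}\label{thm:main}
Consider a task of radius $\rho$, and let $2\le k\le N$, $\beta\in(0,1)$, and $\eta\in(0,1/2]$.
\begin{enumerate}
\item If there is a $(k,N,\beta)$-barrier, then no $(\eps,\delta)$-differentially private hybrid protocol with $m\le\eta k/36$, $n\le\eta N/9$, and $(2m+n)\delta\le\eta/3$ solves the task with error $\beta-\eta$.
\item If there is none, then an $\eps$-differentially private hybrid protocol solves the task with error $\beta+\eta$, with $m$ and $n$ as in Lemma~\ref{lem:protocol}.
\item Both statements hold for the local model ($m=0$) if barriers are replaced by $\beta$-hard priors that are $N$-hidden from the agents. Both hold for the curator model ($n=0$) if barriers are replaced by $\beta$-hard priors that are $k$-hidden from the curator.
\end{enumerate}
\end{theorem}

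\begin{proof}
For Item~1, apply Lemma~\ref{lem:hidden} with $U=\bar P$ and $V=\bar Q$. On average over the barrier, the real transcript is $\eta$-close to $\Pi(\bar P,\bar Q)$. The output under $\Pi(\bar P,\bar Q)$ is independent of $I$, so it is invalid with probability greater than $\beta$. The real output is therefore invalid with probability greater than $\beta-\eta$ on some instance. Item~2 is Lemma~\ref{lem:protocol}.

For Item~3, the lower bounds follow from the last sentence of Lemma~\ref{lem:hidden}. For the upper bounds, delete the term of the absent side from the payoff in Lemma~\ref{lem:minimax}, and delete its step from the protocol.
\end{proof}

Applying Item~1 and then Item~2 gives a normal form for the model.

\begin{corollary}
Fix a constant $\eta\in(0,1/2]$. Suppose that a task of radius $\rho$ is solved with error $\beta<1-2\eta$ by an $(\eps,\delta)$-differentially private hybrid protocol with $m\ge1$ and $(2m+n)\delta\le\eta/3$. Then the $\eps$-differentially private protocol of Lemma~\ref{lem:protocol} solves it with error $\beta+2\eta$, using a curator with $O(\rho^2m^5/\eps)$ records and $\tilde O(\rho(m+n)^4/\eps^2)$ agents.
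\end{corollary}

\begin{proof}
By Item~1, there is no $(k,N,\beta+\eta)$-barrier for $k=36m/\eta$ and $N=\max\{k,9n/\eta\}$.
\end{proof}

\section{Testing against a fixed hypothesis}\label{sec:testing}

In this section all records come from one distribution. A protocol \emph{tests $U$ against $\calD$} if it accepts $U$, and rejects each $D\in\calD$, with probability at least $2/3$. If $\calD$ is the union of a part that the curator can test and a part that the agents can test, then a hybrid protocol can run both tests. We show that nothing else is possible, up to nearly quadratic factors and on any domain.

\begin{theorem}\label{thm:testing}
Suppose that an $(\eps,\delta)$-differentially private protocol in the $(m,n)$-hybrid model tests $U$ against $\calD$, where $m,n\ge2$ and $(2m+n)\delta\le1/9$. Then $\calD=\calD_\cur\cup\calD_\loc$, where
\begin{enumerate}
\item an $\eps$-differentially private curator tests $U$ against $\calD_\cur$ with $O(m^2\log m/\eps)$ records, and
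\item a non-interactive $\eps$-differentially private local protocol tests $U$ against $\calD_\loc$ with $O(n^2\log^3n/\eps^2)$ agents.
\end{enumerate}
\end{theorem}

\begin{proof}
Every $D\in\calD$ has $\tv(\Pi(D,D),\Pi(U,U))\ge1/3$. By Lemma~\ref{lem:decouple} with $V=U$, either $a_\cur(D)\ge1/(54m)$ or $a_\loc(D)\ge1/(27n)$. Let $\calD_\cur$ and $\calD_\loc$ be the distributions satisfying the first and the second inequality.

The agents run Lemma~\ref{lem:agents} on $\Phi_\loc$ with $\gamma=1/(27n)$ and $\xi=1/3$, and reject if it returns a set. Under $U$ no set has a positive excess, so this is a valid test.

For the curator let $\gamma=1/(54m)$. When $D\in\calD_\cur$, the set that $\Phi_\cur$ computes from $m-1$ records has deviation at least $\gamma/2$ with probability at least $\gamma/2$. The curator computes $\lceil6/\gamma\rceil$ such sets from disjoint blocks of records. It estimates all their probabilities within $\gamma/8$ from $O(m^2\log m)$ further records, and rejects if some estimate is at least $\gamma/4$ away from its value under $U$. This test uses $O(m^2\log m)$ records and errs with probability at most $1/10$. To make it private, run it on $O(1/\eps)$ disjoint samples, add Laplace noise of scale $1/\eps$ to the number of rejections, and compare the result with half the number of samples.
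\end{proof}

The privacy of the curator is essential here, as the next example shows. Let $p$ be a prime and $8\le J\le p$. A record is a triple $(a,t,v)$ with $a\in[J]$, $t\in\mathbb F_p$, and $v\in\mathbb F_p^{[J]\setminus\{a\}}$. Let $U$ be uniform. An alternative in $\calD$ is specified by an affine function $\ell_{ab}=\ell_{ba}$ on $\mathbb F_p$ for every pair $a\ne b$. Under it, $a$ and $t$ are uniform and $v_b=\ell_{ab}(t)$. Thus any two typical records hold the two shares of a two-out-of-two sharing of one of these functions.

\begin{claim}\label{cl:public}
A curator that publishes two records, together with $O(J^2/\eps^2)$ private agents, can test $U$ against $\calD$. However, whenever $\calD=\calD_\cur\cup\calD_\loc$, either testing against $\calD_\cur$ requires $\Omega(\sqrt J)$ records even without privacy, or testing against $\calD_\loc$ requires $\Omega(\sqrt p)$ agents in the local model.
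\end{claim}

\begin{proof}
With probability at least $3/4$ the two records have $a\ne a'$ and $t\ne t'$. They then determine an affine function $\ell$, which under an alternative equals $\ell_{aa'}$. The set of records $(a,u,v)$ with $v_{a'}=\ell(u)$ has probability $1/J$ under the alternative and $1/(pJ)$ under $U$. The agents tell these values apart by Fact~\ref{fact:rr}. If $a=a'$ or $t=t'$, the referee accepts.

For the second part, choose the functions $\ell_{ab}$ uniformly. One of the two families has probability at least $1/2$. A constant number of repetitions of a test for that family distinguishes the resulting mixture from $U$ with constant advantage. If $K$ records have distinct values of $a$ and distinct values of $t$, then each $\ell_{ab}$ is evaluated at no more than two distinct points, and the vectors $v$ are exactly uniform. So the advantage from $K$ records is at most $K^2/J$. For the agents, $D(\phi)$ is an average of terms indexed by $(a,t)$, it has mean $U(\phi)$, and terms with different $t$ are pairwise independent. Its variance is thus at most $1/p$, and Lemma~\ref{lem:hidden} applies with $m=0$ and $N=\sqrt p$.
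\end{proof}

\section{Learning under a fixed distribution}\label{sec:learning}

Let $\calF$ be a class of functions from a finite set $Z$ to $\{\pm1\}$, and let $\mu$ be a known distribution over $Z$. Inner products and norms are taken in $L_2(\mu)$. For $\psi:Z\to[-1,1]$, let $D_\psi$ be the distribution of a pair $(z,b)$, where $z\sim\mu$ and $b\in\{\pm1\}$ has conditional mean $\psi(z)$. In the task of \emph{$\alpha$-learning} $\calF$, all records come from $D_f$ for some $f\in\calF$, and the goal is to output, with probability $2/3$, a function $h$ with $\Pr_\mu[h\ne f]\le\alpha$. This task has radius $1$, as witnessed by $D_0$.

\begin{definition}
A \emph{$(k,N,\alpha)$-orthogonal family} in $\calF$ is a function $\psi:Z\to[-1,1]$ together with a distribution over concepts $f\in\calF$ with $\|f-\psi\|^2\ge\alpha$, such that the overlap $\omega=|\ip{f-\psi,f'-\psi}|$ of two independent concepts satisfies
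\[
\E\omega\le1/N\qquad\text{and}\qquad\Pr[\omega>1/k]\le e^{-k}.
\]
\end{definition}

The first condition alone is a form of the strong statistical query dimension~\cite{Szo09}. The second is what the curator adds.

\begin{theorem}\label{thm:learning}
Let $k\ge16$ and $N\ge32/\alpha$.
\begin{enumerate}
\item If $\calF$ has a $(k,N,\alpha)$-orthogonal family, then every $(\eps,\delta)$-differentially private hybrid protocol that $(\alpha/16)$-learns $\calF$, with $(2m+n)\delta\le1/9$, has $m\ge\sqrt k/108$ or $n\ge\sqrt N/27$.
\item If it has none and $k\le N$, then an $\eps$-differentially private hybrid protocol $\alpha$-learns $\calF$ with $m=O(k^5/\eps)$ and $n=\tilde O(N^4/\eps^2)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For Item~1 we use the references $U=V=D_\psi$. Given a query $\phi$, let $g=\phi(\cdot,1)-\phi(\cdot,-1)$. Then $\|g\|\le1$ and $\Delta(\phi;D_f,D_\psi)=\frac12|\ip{g,f-\psi}|$. For a set $E$ of concepts, let $s(f)$ be the sign of $\ip{g,f-\psi}$ if $f\in E$, and zero otherwise. By Cauchy--Schwarz,
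\begin{equation}\label{eq:cs}
\E\bigl[\one_E(f)\,|\ip{g,f-\psi}|\bigr]\le\bigl\|\E[s(f)(f-\psi)]\bigr\|\le\bigl(\E[\one_E(f)\one_E(f')\,\omega]\bigr)^{1/2}.
\end{equation}
Taking $E=\calF$ gives $\E\Delta\le1/\sqrt N$. Next take $E=\{f:|\ip{g,f-\psi}|>\sqrt{2/k}\}$, and let $p$ be its probability. Since $\omega\le4$, inequality \eqref{eq:cs} gives $2p^2/k\le p^2/k+4e^{-k}$. Hence
\[
\E\bigl(\Delta-1/\sqrt k\bigr)_+\le p\le2\sqrt k\,e^{-k/2}\le e^{-\sqrt k}.
\]
So Lemma~\ref{lem:hidden} applies with parameters $\sqrt k$ and $\sqrt N$. If $m<\sqrt k/108$ and $n<\sqrt N/27$, the transcript is on average $1/3$-close to one that is independent of $f$.

If $f$ and $f'$ are both within $\alpha/16$ of a fixed $h$, then $\omega\ge\|f-\psi\|^2-4\Pr_\mu[f\ne f']\ge\alpha/2$. By Markov's inequality, $h$ is valid with probability at most $\sqrt{2/(\alpha N)}\le1/4$. The protocol therefore succeeds with probability at most $1/4+1/3<2/3$.

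For Item~2, by Theorem~\ref{thm:main} with $\eta=1/12$ it suffices to turn an $(8k,16N,1/4)$-barrier $\pi$ into an orthogonal family. Let $\psi=\E_\pi f$, so that the mean of the prior is $D_\psi$. The sign of $\psi$ is a valid solution for every $f$ with $\|f-\psi\|^2<\alpha$, so the remaining concepts have probability greater than $1/4$. Condition $\pi$ on them. For a fixed $f'$, the query $\phi(z,b)=\frac12+\frac b4(f'(z)-\psi(z))$ has $\Delta(\phi;D_f,D_\psi)=\omega/4$. Under the conditioned prior we thus have $\E\omega\le16/(16N)=1/N$. Moreover, $\omega>1/k$ implies $\Delta-\frac1{8k}>\frac1{8k}$, which has probability at most $4\cdot8k\,e^{-8k}\le e^{-k}$.
\end{proof}

\paragraph{Juntas.} Let $\mu$ be uniform on $\{\pm1\}^d$, and consider the functions that depend on $2r$ coordinates. Multiply a random function of the first $r$ coordinates by the parity of a random $r$-subset of the others, and take $\psi=0$. Two such concepts are orthogonal unless their subsets coincide, so $\E\omega\le1/\binom{d-r}{r}$. By Hoeffding's inequality, $\Pr[\omega>1/k]\le2\exp(-2^r/(2k^2))\le e^{-k}$ for $k=2^{r/3}/2$. For $\log\log d\le r\le\sqrt d$ and large $d$, a hybrid learner therefore needs $m=2^{\Omega(r)}$ or $n=d^{\Omega(r)}$. For constant $\eps$, a curator with $2^{O(r)}$ records can learn the class alone by the exponential mechanism, and $d^{O(r)}$ agents can learn it alone by estimating Fourier coefficients.

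\paragraph{Parities.} For uniformly random parities on $c$ bits, Bessel's inequality gives $\E\Delta^2\le2^{-c}$ for every query, with reference $D_0$. Since $(\Delta-1/k)_+\le k\Delta^2$, Lemma~\ref{lem:hidden} applies directly with $k=c/2$ and $N=2^{c/2}$. So $m=\Omega(c)$ or $n=\Omega(2^{c/2})$. The case $m=0$ shows that neither unboundedly many rounds nor approximate privacy lets polynomially many agents learn parity, two possibilities raised in~\cite{BKNSS}.

\section{Selection bias}\label{sec:bias}

In this section we show that a mild bias in the curator's population can remove the benefit of the model. Let $Z=\{0,1\}^c\times[J]\times[4]$, with $c\ge4$ and $J\ge8$. For $r\in\{0,1\}^c$ let $\chi_r(x)=(-1)^{\sum_ir_ix_i}$, and for $s\in[4]^J$ define
\[
f_{r,s}(x,j,a)=\begin{cases}-\chi_r(x)&\text{if }a=s_j,\\ \chi_r(x)&\text{otherwise.}\end{cases}
\]
The agents hold uniform examples labeled by $f_{r,s}$, and error is measured under the uniform distribution. In the \emph{unbiased} task the curator samples from the same population. In the \emph{biased} task its examples have uniform $x$ and $j$, while $a$ equals $s_j$ with probability $1/2$ and each other value with probability $1/6$. The labels remain correct, and the probability of each example changes by a factor between $2/3$ and $2$.

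\begin{theorem}\label{thm:bias}
In the unbiased task, an $\eps$-differentially private hybrid protocol learns $f_{r,s}$ exactly, with probability $2/3$, using $m=O(c/\eps)$ and $n=O(J^3\log J/\eps^2)$. In the biased task, every $(\eps,\delta)$-differentially private hybrid protocol that $(1/4)$-learns the class, with $(2m+n)\delta\le1/9$, has $m\ge J^{1/3}/108$ or $n\ge2^{c/2}/27$.
\end{theorem}

\begin{proof}
Let $U$ be the uniform distribution over labeled examples, and let $B_{r'}$ be the set of records whose label is $\chi_{r'}(x)$. In the unbiased population, $B_r$ has probability $3/4$ and every other $B_{r'}$ has probability $1/2$. So Lemma~\ref{lem:curator}, with $\theta=1/5$, finds $r$ from $O(c/\eps)$ records. For each pair $(j,a)$, the records in $B_r$ with these coordinates have probability $0$ if $a=s_j$, and $1/(4J)$ otherwise. The agents decide between the two cases for all $4J$ pairs by Fact~\ref{fact:rr}.

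For the biased task, let $r$ and $s$ be uniform and take both references equal to $U$. All populations are bounded by $4U$, so the task has radius $3/2$. Fix $r$ and a query $\phi$. Over the choice of $s_j$, each value of $a$ appears in the curator's population with a flipped label with probability $\frac14\cdot\frac12$, and with an unflipped label with probability $\frac34\cdot\frac16$. These are equal, so $P_I(\phi)$ has mean $U(\phi)$. It is also an average of $J$ independent variables in $[0,1]$. With $k=J^{1/3}\ge2$, Hoeffding's inequality gives
\[
\E\bigl(\Delta(\phi;P_I,U)-1/k\bigr)_+\le2e^{-2k}\le e^{-3k/2}.
\]
For a fixed $s$, the concepts $f_{r,s}$ are orthonormal. By Bessel's inequality, $\E\Delta(\phi;Q_I,U)\le2^{-c/2}$, and a fixed hypothesis has error at most $1/4$ with probability at most $4\cdot2^{-c}\le1/4$. If $m<J^{1/3}/108$ and $n<2^{c/2}/27$, Lemma~\ref{lem:hidden} bounds the success probability by $1/4+1/3<2/3$.
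\end{proof}

For constant $\eps$ and $J=2^{\lceil\sqrt c\rceil}$, an unbiased curator with $O(c)$ records needs the help of $2^{O(\sqrt c)}$ agents. A biased curator needs $2^{\Omega(\sqrt c)}$ records unless there are $2^{\Omega(c)}$ agents. Up to a polynomial, that is as many records as it would need with no agents at all.

\end{document}
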